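\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\lcm}{lcm}

\title{A shorter proof of the lonely runner conjecture\\ for eight runners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We shorten the proof of Rosenfeld's theorem that the lonely runner conjecture holds for eight runners. The size of a counterexample is bounded by an elementary two-page argument, which simplifies one of Allikvere and replaces the theorem of Malikiosis, Santos and Schymura. The proof remains computer-assisted: it uses Rosenfeld's verification for the $14$ smallest of his $27$ primes. A program of about twenty lines that decides this finite statement is printed in full.
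\end{abstract}

\section{Introduction}

The lonely runner conjecture is a problem of Diophantine approximation posed by Wills~\cite{Wills} and, in geometric terms, by Cusick~\cite{Cusick}. It predicts that if $k+1$ runners leave the same point of a circle of length $1$ with distinct constant speeds, then each of them is at some moment at distance at least $1/(k+1)$ from all the others. Write $\|x\|$ for the distance from a real number $x$ to $\mathbb{Z}$. After the usual reductions, described in the survey~\cite{Survey}, the conjecture reads as follows.

\begin{conjecture}[Lonely Runner Conjecture]
For any positive integers $v_1,\ldots,v_k$, some real number $t$ satisfies
\[
\|tv_i\|\ge\frac1{k+1}\qquad(1\le i\le k).
\]
\end{conjecture}

The cases $k\le2$ are easy. Betke and Wills~\cite{BW} proved the case $k=3$, Cusick and Pomerance~\cite{CP} the case $k=4$ (see also~\cite{Bienia}), Bohman, Holzman and Kleitman~\cite{BHK} the case $k=5$ (see also~\cite{Renault}), and Barajas and Serra~\cite{BS} the case $k=6$. Our subject is the case $k=7$.

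\begin{theorem}[Rosenfeld~\cite{R8}]\label{thm:main}
For any nonzero integers $v_1,\ldots,v_7$, some real number $t$ satisfies $\|tv_i\|\ge1/8$ for all $i$.
\end{theorem}

Tao~\cite{Tao} showed that each case of the conjecture reduces to finitely many sets of speeds. Better bounds were found by Giri and Kravitz~\cite{GK} and by Malikiosis, Santos and Schymura~\cite{MSS}. Rosenfeld deduced from~\cite{MSS} that the product of the speeds of a counterexample with no common factor is less than $7.4\times10^{54}$. He then reached a contradiction by showing, with a computer, that $27$ primes between $31$ and $163$ divide this product. His method has since been extended up to fifteen runners~\cite{R9,T,ST,A}. For the last two cases Allikvere~\cite[Section~3]{A} proved a much stronger bound on the product, using Gram--Schmidt lengths in a reduced lattice basis. Theorem~\ref{thm:main} is also contained in the computer-assisted classification, by Yi, Gill, Kim and Bu~\cite{Yi}, of the sets of seven speeds that never reach distance $1/7$.

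We keep Rosenfeld's strategy, and we take from Allikvere his norm, his choice of basis and his inequalities for the partial sums of the squared Gram--Schmidt lengths. Our contribution is to replace each of the three longer steps of his argument by a few lines.
\begin{itemize}
\item A lemma of Giri and Kravitz on rational subspaces is proved in~\cite{A} by an induction that minimizes angles. We obtain it by taking one vertex of a polyhedron (Lemma~\ref{lem:vertex}).
\item The optimization over the ratios of the speeds is replaced by an inequality in one variable (Lemma~\ref{lem:weights}).
\item The constrained minimization of the product of the Gram--Schmidt lengths is avoided. We show that the inequalities for the partial sums survive any reordering of the terms, and a summation by parts then suffices.
\end{itemize}
This bounds the product of the speeds by $4.8\times10^{27}$, so that only $14$ primes, all less than $100$, are needed.

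We fall short of a proof without a computer, and the simplification concerns the reduction to the finite check. That check, Proposition~\ref{prop:check}, is the cheaper part of the computation in~\cite{R8}, and we quote its outcome from there. Section~\ref{sec:program} gives a complete program and proves that it decides the proposition, but we have not run this program.

\section{Bounding the product of the speeds in a counterexample}\label{sec:bound}

Fix $k$ with $2\le k\le7$, and assume that the conjecture holds for fewer than $k$ speeds. By a \emph{counterexample} we mean a vector $v=(v_1,\ldots,v_k)$ of positive integers with $\gcd(v_1,\ldots,v_k)=1$ for which the conjecture fails. The condition on the gcd is harmless, since time can be rescaled. Put $P=v_1\cdots v_k$ and
\[
a_r=\frac2{k+1-r}-\frac2{k+1}\quad(0\le r<k),\qquad
h_r=a_r^2-a_{r-1}^2\quad(1\le r<k).
\]

\begin{theorem}\label{thm:bound}
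Every counterexample satisfies
\[
P^{2/k}<\frac1{2^{k-1}h_1\cdots h_{k-1}}\,.
\]
\end{theorem}

Let $v$ be a counterexample. The idea is that a subspace through $v$ contains a point whose coordinates are all far from $\mathbb{Z}$, and the runners must never come close to that point. The first lemma is the case we need of~\cite[Lemma~3.3]{GK}.

\begin{lemma}\label{lem:vertex}
Let $1\le r<k$, and let $E\subseteq\mathbb{R}^k$ be a subspace of dimension $r+1$ that contains $v$ and is spanned by integer vectors. Then some $x\in E$ has $\|x_i\|\ge1/(k+1-r)$ for all $i$.
\end{lemma}

\begin{proof}
The rational polyhedron $\{w\in E: w_i\ge1\text{ for all }i\}$ contains $v$ and contains no line, so it has a vertex $w$. This vertex is rational, and at least $\dim E=r+1$ of its coordinates equal $1$. Its coordinates therefore take at most $k-r$ distinct values, all positive. Clear denominators and apply the conjecture to these values. This gives a suitable multiple $x$ of $w$.
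\end{proof}

Following Allikvere, we put $M=\max_iv_i$ and define a Euclidean norm $N$ on $\mathbb{R}^k$ by
\[
u_i=\frac{v_i}M,\qquad q_i=1+2u_i-u_i^2,\qquad N(x)^2=\sum_{i=1}^k\frac{x_i^2}{q_i}\,.
\]
The next lemma is his inclusion of an ellipsoid in a projected cube.

\begin{lemma}\label{lem:slide}
For every $e\in\mathbb{R}^k$, some real $s$ satisfies $|e_i-sv_i|\le N(e)$ for all $i$.
\end{lemma}

\begin{proof}
The $i$th condition confines $s$ to the interval with centre $e_i/v_i$ and radius $N(e)/v_i$. It is enough that these intervals meet in pairs, that is, that $|u_je_i-u_ie_j|\le(u_i+u_j)N(e)$ for $i\ne j$. By the Cauchy--Schwarz inequality the left side is at most $(q_iu_j^2+q_ju_i^2)^{1/2}N(e)$, and
\[
(u_i+u_j)^2-q_iu_j^2-q_ju_i^2=2u_iu_j(1-u_i)(1-u_j)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weights}
We have $q_1\cdots q_k\,N(v)^2\ge2^{k-1}P^{2/k}$.
\end{lemma}

\begin{proof}
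We first check that $q=1+2u-u^2$ is at least $2u^{2/7}$ for $0<u\le1$. If $u\ge1/2$, concavity gives
\[
2u^{2/7}\le2-\tfrac47(1-u)\le2-(1-u)^2=q.
\]
If $u\le1/2$, then $q\ge5\cdot\frac15+2\cdot\frac{3u}4$, and the AM-GM inequality gives $q^7\ge7^7\,5^{-5}(3u/4)^2>2^7u^2$.

As $k\le7$, it follows that $q_i\ge2u_i^{2/k}$, so $q_1\cdots q_k\ge2^kP^{2/k}/M^2$. Finally, the largest speed alone contributes $M^2/2$ to $N(v)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Distances and orthogonality refer to the norm $N$.

\medskip\noindent\emph{Step 1: a basis.}
We use the greedy construction of Korkine and Zolotarev~\cite{KZ}. Put $z_0=v$, and write $E_r$ for the span of $z_0,\ldots,z_r$. For $r=1,\ldots,k-1$, choose $z_r\in\mathbb{Z}^k\setminus E_{r-1}$ as close as possible to $E_{r-1}$. The minimum exists because the squared distance to $E_{r-1}$ is a quadratic form with rational coefficients, so its values on $\mathbb{Z}^k$ have a common denominator. Let $z_r^*$ be the component of $z_r$ orthogonal to $E_{r-1}$, and let $g_r=N(z_r^*)^2$.

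The vectors $z_0,\ldots,z_{k-1}$ form a basis of $\mathbb{Z}^k$. Otherwise, by reducing coefficients modulo $1$, we would find an integer vector $c_0z_0+\cdots+c_rz_r$ with $0<c_r<1$. This contradicts the choice of $z_r$ if $r\ge1$, and the condition on the gcd if $r=0$. Our basis thus has the same Gram determinant as the standard one:
\[
N(v)^2g_1\cdots g_{k-1}=\frac1{q_1\cdots q_k}\,.
\]
By Lemma~\ref{lem:weights}, it remains to prove that
\begin{equation}\label{eq:goal}
g_1\cdots g_{k-1}>h_1\cdots h_{k-1}.
\end{equation}

We record one more property of the basis. For a suitable integer $n$, the squared distance from $z_{r+1}-nz_r$ to $E_{r-1}$ is at most $g_{r+1}+g_r/4$. It is at least $g_r$ by the choice of $z_r$, so
\begin{equation}\label{eq:reduced}
g_r\le\tfrac43\,g_{r+1}\qquad(1\le r\le k-2).
\end{equation}

\medskip\noindent\emph{Step 2: the first $r$ of the $g_j$ have sum greater than $a_r^2$, for $1\le r<k$.}
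Let $x\in E_r$ be given by Lemma~\ref{lem:vertex}. Subtracting suitable integer multiples of $z_r,\ldots,z_1$, in this order, we can write
\[
x=z+\tau v+e,\qquad z\in\mathbb{Z}^k,\quad\tau\in\mathbb{R},\quad
e=\sum_{j=1}^r\theta_jz_j^*,\quad|\theta_j|\le\tfrac12.
\]
(This is nearest-plane rounding~\cite{Babai}.) Take $s$ as in Lemma~\ref{lem:slide}. Since $(\tau+s)v=x-z-(e-sv)$, we have
\[
\|(\tau+s)v_i\|\ge\frac1{k+1-r}-N(e)\qquad(1\le i\le k).
\]
As $v$ is a counterexample, this forces $N(e)>a_r/2$. Hence $g_1+\cdots+g_r\ge4N(e)^2>a_r^2$.

\medskip\noindent\emph{Step 3: any $r$ of the $g_j$ have sum greater than $a_r^2$.}
For $1\le r\le k-2$ we have
\[
\frac{a_{r+1}}{a_r}=1+\frac{k+1}{r(k-r)}>1+\frac4k\ge\frac{11}7>\sqrt{\frac73}\,.
\]
We argue by downward induction on $r$. Let $I\subseteq\{1,\ldots,k-1\}$ have $r$ elements. If $I=\{1,\ldots,r\}$, which is automatic when $r=k-1$, then Step~2 applies. Otherwise there is an index $i\ge1$ with $i\notin I$ and $i+1\in I$. By \eqref{eq:reduced} and the induction hypothesis,
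\[
\frac73\sum_{j\in I}g_j\ \ge\ g_i+\sum_{j\in I}g_j\ >\ a_{r+1}^2\ >\ \frac73\,a_r^2.
\]

\medskip\noindent\emph{Step 4: from sums to products.}
We finish with the classical argument for majorization inequalities. Let $\gamma_1\le\cdots\le\gamma_{k-1}$ be the $g_j$ in increasing order. Since $h_1+\cdots+h_r=a_r^2$, Step~3 shows that $\Delta_r=\sum_{j\le r}(\gamma_j-h_j)$ is positive. The inequality $\log y\ge1-1/y$ and a summation by parts give
\[
\sum_{r=1}^{k-1}\log\frac{\gamma_r}{h_r}
\ge\sum_{r=1}^{k-1}\frac{\gamma_r-h_r}{\gamma_r}
=\frac{\Delta_{k-1}}{\gamma_{k-1}}+\sum_{r=1}^{k-2}\Delta_r\left(\frac1{\gamma_r}-\frac1{\gamma_{r+1}}\right)>0.
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Finding divisors of the product of the speeds}

The content of this section is due to Rosenfeld~\cite{R8}. Say that an integer $w$ \emph{covers} an integer $t$ modulo $n$ if $\|tw/n\|<1/(k+1)$. A \emph{bad cover} for a prime $p$ is a $k$-tuple of integers, none divisible by $p$, such that
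\begin{itemize}
\item every integer is covered modulo $(k+1)p$ by some entry, and
\item for each prime $\ell$ dividing $k+1$, at least two entries are not divisible by $\ell$.
\end{itemize}
Only the residues modulo $(k+1)p$ matter, so the existence of a bad cover is a finite question. For $k=7$, the second condition says that at least two entries are odd.

We keep the assumptions of Section~\ref{sec:bound}. The shift of time in the following proof already appears in~\cite{Bienia}.

\begin{lemma}\label{lem:divisors}
For any counterexample, $P$ is divisible by each of $2,\ldots,k+1$. If $k\ge3$, it is also divisible by every prime that has no bad cover.
\end{lemma}

\begin{proof}
If $2\le j\le k+1$ and $j$ divides no speed, then the conjecture holds with $t=1/j$. This proves the first claim.

Now let $k\ge3$, and let $p$ be a prime that divides no speed. We show that $v$ is a bad cover for $p$. The first condition holds because $v$ is a counterexample. Suppose that the second fails for $\ell$. Since the gcd is $1$, exactly one speed, say $v_k$, is not divisible by $\ell$. Choose $t$ with $\|tv_i\|\ge1/k$ for all $i<k$. Adding multiples of $1/\ell$ to $t$ does not move these $k-1$ runners, and it sends the last one to $\ell$ equally spaced points. One of these points is at distance at least $1/4\ge1/(k+1)$ from the origin, a contradiction.
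\end{proof}

Here is the computational input.

\begin{proposition}[{\cite[Section~4]{R8}}]\label{prop:check}
For $k=7$, there is no bad cover for any prime in
\[
S=\{31,37,43,47,53,59,61,67,71,73,79,83,89,97\}.
\]
\end{proposition}

In~\cite{R8} the second condition is written in an equivalent form: any $k-1$ entries together with $(k+1)p$ have gcd $1$.

\section{Proof of the conjecture for eight runners}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails. Changing signs and dividing by the gcd, we obtain a counterexample with $k=7$. The conjecture holds for at most six speeds~\cite{BW,CP,BHK,BS}, so the two previous sections apply. We have
\begin{align*}
(a_1,\ldots,a_6)&=\left(\tfrac1{28},\tfrac1{12},\tfrac3{20},\tfrac14,\tfrac5{12},\tfrac34\right),\\
(h_1,\ldots,h_6)&=\left(\tfrac1{784},\tfrac5{882},\tfrac7{450},\tfrac1{25},\tfrac19,\tfrac7{18}\right).
\end{align*}
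Theorem~\ref{thm:bound} gives $P^{2/7}<80\,372\,250<9000^2$, and hence
\[
P<9000^7<4.8\times10^{27}.
\]
By Lemma~\ref{lem:divisors} and Proposition~\ref{prop:check}, the positive integer $P$ is a multiple of
\[
\lcm(2,\ldots,8)\prod_{p\in S}p=840\prod_{p\in S}p>7.3\times10^{27}.
\]
This is a contradiction.
\end{proof}

\section{The cases of 3 to 7 runners}

As in~\cite{R8}, the earlier cases can be obtained one after another by the same argument, starting from the trivial case $k=1$. In Table~\ref{tab:small}, the second column is the bound of Theorem~\ref{thm:bound}. The set $S_k$ consists of primes that have no bad cover according to~\cite[Table~1]{R8}. The number in the last column divides $P$ by Lemma~\ref{lem:divisors}, so each row gives a contradiction. A reader who accepts these smaller computations can therefore dispense with~\cite{BW,CP,BHK,BS}.

\begin{table}[ht]
\centering\small
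\begin{tabular}{|c|c|c|c|}\hline
$k$ & $P$ is less than & $S_k$ & $\lcm(\{2,\ldots,k+1\}\cup S_k)$\\\hline\hline
$2$ & $5$ & $\emptyset$ & $6$\\\hline
$3$ & $258$ & $\{7,11\}$ & $924$\\\hline
$4$ & $5.1\times10^5$ & $\{17,19,23,29\}$ & $>10^7$\\\hline
$5$ & $7\times10^{10}$ & $\{23,29,31,37,41,43\}$ & $>8\times10^{10}$\\\hline
$6$ & $1.3\times10^{18}$ & $\{13,19,31,37,41,43,47,53,59,61\}$ & $>1.8\times10^{18}$\\\hline
\end{tabular}
\caption{The argument for $k+1\le7$ runners.}\label{tab:small}
\end{table}

\section{Implementation of the finite check}\label{sec:program}

Let $k=7$. The following Python program uses only exact integer arithmetic. It lists the covers modulo $p$ by branching on an uncovered integer, as in~\cite{R8}, with one entry normalized to $1$, as in~\cite{ST}. It then lifts them to the moduli $2p$, $4p$ and $8p$, which is the sieve of Trakulthongchai~\cite{T}.

{\small
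\begin{verbatim}
from functools import reduce
from itertools import product
from operator import and_

def masks(n):
    return [sum(1 << t for t in range(n) if n <= 8*(t*w % n) <= 7*n)
            for w in range(n)]

def grow(ws, left, m):
    if len(ws) < 7:
        for w in range(1, (len(m) + 1)//2):
            if (m[w] & (left & -left)) == 0:
                yield from grow(ws + [w], left & m[w], m)
    elif left == 0:
        yield tuple(sorted(ws))

def no_bad_cover(p):
    m = masks(p)
    found = set(grow([1], m[1], m))
    for n in (p, 2*p, 4*p):
        m = masks(2*n)
        found = [x for ws in found
                 for x in product(*[(w, w + n) for w in ws])
                 if reduce(and_, [m[w] for w in x]) == 0
                 and sum(w % 2 for w in x) >= 2]
    return not found
\end{verbatim}
}

\begin{lemma}
For an odd prime $p$, the call \texttt{no\_bad\_cover(p)} returns \texttt{True} if and only if $p$ has no bad cover.
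\end{lemma}

\begin{proof}
Bit $t$ of \texttt{masks(n)[w]} is $1$ exactly when $w$ does not cover $t$ modulo $n$. So a tuple covers every integer if and only if the bitwise conjunction of its masks is $0$. No entry produced by the program is divisible by $p$. Hence any tuple that survives the last pass is a bad cover.

Conversely, take a bad cover. It remains one if we permute its entries, change their signs, or multiply them all by a unit modulo $8p$. We may therefore assume that its residues modulo $p$ lie in $\{1,\ldots,(p-1)/2\}$ and that the first is $1$. A cover modulo $8p$ is also a cover modulo each divisor of $8p$. So we can order the other entries in such a way that each covers, modulo $p$, the least $t\ge0$ not covered by its predecessors, as long as such a $t$ exists. This $t$ is the bit selected by \texttt{left \& -left}. Once nothing is left to cover, \texttt{grow} tries every residue. Thus the reduction of our tuple modulo $p$ belongs, up to order, to the initial set \texttt{found}.

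Its reductions modulo $2p$, $4p$ and $8p$ are covers with at least two odd entries. Each pass examines all lifts of the tuples kept so far, so it keeps the next of these reductions. The final list is therefore not empty.
\end{proof}

Each nonzero $t$ modulo $p$ is covered by exactly $\lfloor p/8\rfloor$ of the residues $1,\ldots,(p-1)/2$. For $p\in S$, the first search thus has depth $6$, with at most $12$ branches at each node where something remains to be covered.

\section{Possible further simplification}

Lemma~\ref{lem:weights} keeps only one term of $N(v)^2$. Optimizing over the ratios of the speeds, as Allikvere does for $k=13$ and $k=14$, would not allow us to drop the prime $97$. Indeed, the ratios $u_1=\cdots=u_6=1/6$, $u_7=1$ show that the resulting bound would still exceed $3\times10^{26}$, while the other thirteen primes give a divisor smaller than $7.6\times10^{25}$. A substantially smaller computation would need either a better bound or new forced divisors. We know of no proof of Theorem~\ref{thm:main} that can be checked entirely by hand.

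\end{document}
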